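\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\Lip}{\Lambda_{n\alpha}(\rn)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\loc}{{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Bilinear Decompositions of Products of Local Hardy Spaces\\
and Their Dual Spaces via Kolmogorov's Inequality
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B30; Secondary 42B35, 46E30.
\endgraf \emph{Key words and phrases.} local Hardy space, Lipschitz space,
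pointwise multiplier, bilinear decomposition, atom.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $p\in(0,1)$, $\alpha:=1/p-1$ and $\Phi_p(\tau):=\tau/(1+\tau^{1-p})$.
Yang, Yuan and Zhang used wavelets to write the product of an element of the
local Hardy space $h^p(\rn)$ and a function in its dual space $\Lip$ as the sum
of two bounded bilinear operators, with values in $L^1(\rn)$ and in the local
Orlicz Hardy space $h^{\Phi_p}(\rn)$. In this article, we give a short proof of a
stronger statement: the product itself lies in $h^p(\rn)$, so the first operator
may be taken to be zero. The proof combines an atomic splitting due to Bonami
and Feuto with Kolmogorov's inequality. As consequences, we obtain the bilinear
decomposition for $H^p(\rn)\times\Lip$ with the smaller target $H^p(\rn)$, and we
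show that the associated div-curl estimate needs no condition on the divergence
or the curl.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

The product of an element of a Hardy space and a function in the dual space is
in general only a distribution. Bonami et al.\ \cite{BIJZ} showed that, for
$H^1(\rn)$ and $\mathrm{BMO}(\rn)$, it is the sum of an integrable function and an
element of a weighted Orlicz Hardy space. Their splitting is not bilinear.
A bilinear one,
$$H^1(\rn)\times\mathrm{BMO}(\rn)\subset L^1(\rn)+H^{\log}(\rn),$$
was found by Bonami, Grellier and Ky \cite{BGK}, who used the wavelet
renormalization of products from \cite{CDM}. The same tool was applied to
$H^p(\rn)$ with $p\in(0,1)$ in \cite{BCKLYY} and, recently, to Orlicz Hardy
spaces in \cite{ZF}.

For local Hardy spaces, let $p\in(0,1)$ and $\alpha:=1/p-1$.
Bonami and Feuto \cite{BF} obtained the inclusion
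\begin{equation}\label{eq-BF}
h^p(\rn)\times\Lip\subset L^1(\rn)+h^p(\rn).
\end{equation}
Their two summands depend on an atomic decomposition of the first factor and
hence are not linear in that factor. A bilinear version of \eqref{eq-BF} for
$p\in(\frac n{n+1},1)$ was stated by Cao, Ky and Yang \cite{CKY}.
Yang, Yuan and Zhang \cite{YYZ} reported a gap in its proof and established,
for all $p\in(0,1)$, the bilinear decompositions
\begin{align}
h^p(\rn)\times\Lip&\subset L^1(\rn)+h^{\Phi_p}(\rn),\label{eq-YYZ1}\\
H^p(\rn)\times\Lip&\subset L^1(\rn)+H^{\Phi_p}(\rn),\label{eq-YYZ2}
\end{align}
where
\begin{equation}\label{eq-Phi}
\Phi_p(\tau):=\frac{\tau}{1+\tau^{1-p}},\qquad\forall\,\tau\in[0,\infty);
\end{equation}
see \cite[Theorems 4.13 and 4.31]{YYZ}. Their argument divides the product into
four wavelet paraproducts. These are estimated by means of the wavelet
characterizations of both factors and of atoms having finite wavelet expansions.

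The purpose of this article is to show that, for \eqref{eq-YYZ1}, the product
does not have to be divided at all. We prove that
\begin{equation}\label{eq-main}
\|f\times g\|_{h^p(\rn)}\le C\|f\|_{h^p(\rn)}\|g\|_{\Lip}
\end{equation}
(see Theorem \ref{thm-mult} below). Thus \eqref{eq-YYZ1}, and also the bilinear
form of \eqref{eq-BF}, hold with the operators $S(f,g):=0$ and
$T(f,g):=f\times g$ (see Theorem \ref{thm-local} below). One convolution then
gives \eqref{eq-YYZ2}, with $H^p(\rn)$ in place of $H^{\Phi_p}(\rn)$
(see Theorem \ref{thm-global} below).

Here is the idea. For an atom $a$ supported in a small ball, write
$$ag=aP+a(g-P),$$
where $P$ is a polynomial approximating $g$ on that ball. If $a$ has enough
vanishing moments, then the first term is a bounded multiple of an atom and the
second is bounded in $L^1(\rn)$. This step, including the number of moments, is
taken from Bonami and Feuto \cite{BF}. We add the observation that the second
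term is also bounded in $h^p(\rn)$. Indeed, its local maximal function is in weak
$L^1(\rn)$ and vanishes outside a ball of bounded measure, so Kolmogorov's
inequality applies because $p<1$. Both terms therefore lie in one space and can
be added together again, which removes the problem of bilinearity.

Some related facts should be credited. Komori \cite{Ko} and Dafni et al.\
\cite{DLPV} showed that atoms of $h^p(\rn)$ need only approximate cancellation,
and Lemma \ref{lem-K} below is an elementary statement of the same kind.
Estimate \eqref{eq-main} is classical for multipliers of smoothness strictly
greater than $n\alpha$ (see \cite[Section 4.2.2]{Tr92}). Related boundedness
results for Toeplitz operators on Hardy spaces of the circle and of the sphere
appear in \cite{JPS,Li}. In view of this literature, we claim no priority for
\eqref{eq-main} as a multiplier estimate. Our point is that it has a very short
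proof and that it contains the bilinear decompositions above.
The separate result \cite[Theorem 4.41]{YYZ} on
$H^1(\rn)\times\mathrm{bmo}(\rn)$ is not treated here.

The remaining sections are arranged in the following way.

Section \ref{s2} states the classical facts that we use and proves the estimate
for a single atom (see Proposition \ref{prop-atom} below).

Section \ref{s3} sums over the atoms to obtain \eqref{eq-main}.

Section \ref{s4} deduces the two bilinear decompositions and answers a question
from \cite{YYZ} on the minimality of $h^{\Phi_p}(\rn)$.

Section \ref{s5} records the consequence for div-curl products.

We close the introduction with our notation. In the whole article,
$$p\in(0,1),\qquad\alpha:=1/p-1\qquad\text{and}\qquad s:=\lfloor n\alpha\rfloor.$$
We write $\cs(\rn)$ for the Schwartz class, $\cs'(\rn)$ for the tempered
distributions and $L^\infty_{\rm c}(\rn)$ for the bounded measurable functions
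with compact support. We fix a nonnegative $\eta\in C^\infty(\rn)$, supported in
the unit ball, with $\eta(0)>0$ and $\int_\rn\eta(x)\,dx=1$, and put
$\eta_t:=t^{-n}\eta(\cdot/t)$. The notation $A\ls B$ means $A\le CB$, where $C$
depends only on $n$, $p$ and the fixed auxiliary functions, and $A\sim B$ means
$A\ls B\ls A$.

\section{Local Hardy spaces and Lipschitz spaces}\label{s2}

In this section, we recall the spaces involved and then estimate the product of
one atom with a Lipschitz function.

\begin{definition}\label{def-hp}
For any $f\in\cs'(\rn)$, let
$$m(f):=\sup_{t\in(0,1)}|f\ast\eta_t|\qquad\text{and}\qquad
M(f):=\sup_{t\in(0,\infty)}|f\ast\eta_t|.$$
The \emph{local Hardy space} $h^p(\rn)$ and the \emph{Hardy space} $H^p(\rn)$
consist of those $f$ for which, respectively,
$\|f\|_{h^p(\rn)}:=\|m(f)\|_{L^p(\rn)}$ and
$\|f\|_{H^p(\rn)}:=\|M(f)\|_{L^p(\rn)}$ are finite.
\end{definition}

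Other kernels in $\cs(\rn)$ with nonzero integral give equivalent quasi-norms
(see \cite{Go}). Note that $\|\cdot\|_{h^p(\rn)}^p$ is subadditive and that
$\|\cdot\|_{h^p(\rn)}\le\|\cdot\|_{H^p(\rn)}$.

\begin{definition}\label{def-lip}
Let $D_hg:=g(\cdot+h)-g$. The \emph{inhomogeneous Lipschitz space} $\Lip$
consists of the functions $g$ which, after a change on a null set, are
continuous and satisfy
$$\|g\|_{\Lip}:=\|g\|_{L^\infty(\rn)}
+\sup_{h\ne0}|h|^{-n\alpha}\|D_h^{s+1}g\|_{L^\infty(\rn)}<\infty.$$
\end{definition}

Since $\min\{1,|h|^{s+1}\}\le|h|^{n\alpha}$, any smooth function $g$ satisfies
\begin{equation}\label{eq-smooth}
\|g\|_{\Lip}\ls\sum_{|\beta|\le s+1}\|\partial^\beta g\|_{L^\infty(\rn)}.
\end{equation}

For a ball $B$ and $g\in L^1(B)$, let $P_B^sg$ be the polynomial of degree at most
$s$ such that $g-P_B^sg$ is orthogonal on $B$ to all such polynomials. Then
\begin{equation}\label{eq-P}
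\|P_B^sg\|_{L^\infty(B)}\ls\|g\|_{L^\infty(B)}.
\end{equation}
Indeed, by translation and dilation we may take $B$ to be the unit ball. There
$P_B^s$ is a contraction on $L^2(B)$ with finite-dimensional range, and all norms
on this range are equivalent.

\begin{definition}\label{def-atom}
Let $d\ge s$ be an integer. A measurable function $a$ is a \emph{local
$(p,d)$-atom} associated with a ball $B$ if $|a|\le|B|^{-1/p}\mathbf 1_B$ and, in
the case $|B|<1$, also $\int_\rn a(x)x^\beta\,dx=0$ for all $|\beta|\le d$.
\end{definition}

The next two lemmas are classical, and they are the only facts on these spaces
that we need for \eqref{eq-main}. The first is the atomic decomposition; see
\cite[Lemma 5]{Go} and, for general $d$, \cite[Theorem 5.1]{Ta}.

\begin{lemma}\label{lem-atomic}
Let $d\in\{s,2s\}$.
\begin{itemize}
\item[\rm(i)] Every local $(p,d)$-atom $a$ satisfies $\|a\|_{h^p(\rn)}\ls1$.
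\item[\rm(ii)] Every $f\in h^p(\rn)$ can be written as $f=\sum_j\lambda_ja_j$,
with convergence in $h^p(\rn)$ and in $\cs'(\rn)$, where the $a_j$ are local
$(p,d)$-atoms and $\sum_j|\lambda_j|^p\ls\|f\|_{h^p(\rn)}^p$.
\end{itemize}
\end{lemma}

In the second lemma, (i) is the Campanato description of Lipschitz spaces (see
\cite{Ca} and \cite[Chapter III, Section 5]{GR}) and (ii) is the duality theorem
\cite[Theorem 5]{Go}. For (iii), which ensures that the product \eqref{eq-prod}
below is defined, see \cite[Section 2.8.3]{Tr83}.

\begin{lemma}\label{lem-lip}
\begin{itemize}
\item[\rm(i)] For any $g\in L^\infty(\rn)$,
$$\|g\|_{\Lip}\sim\|g\|_{L^\infty(\rn)}
+\sup_{|B|<1}|B|^{-1/p}\int_B|g(x)-P_B^sg(x)|\,dx,$$
where the supremum is over balls and either side is finite if the other is.
\item[\rm(ii)] For any $g\in\Lip$, the map $b\mapsto\int_\rn g(x)b(x)\,dx$
extends from $L^\infty_{\rm c}(\rn)$ to a linear functional $\la g,\cdot\ra$ on
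$h^p(\rn)$ with $|\la g,f\ra|\ls\|g\|_{\Lip}\|f\|_{h^p(\rn)}$.
\item[\rm(iii)] For any $\varphi,g\in\Lip$,
$\|\varphi g\|_{\Lip}\ls\|\varphi\|_{\Lip}\|g\|_{\Lip}$.
\end{itemize}
\end{lemma}

We now turn to the proof. The following lemma is Kolmogorov's inequality for the
local maximal function. It requires no cancellation.

\begin{lemma}\label{lem-K}
If $b\in L^1(\rn)$ vanishes outside a ball $B$ with $|B|<1$, then
$\|b\|_{h^p(\rn)}\ls\|b\|_{L^1(\rn)}$.
\end{lemma}

\begin{proof}
We may assume that $\|b\|_{L^1(\rn)}=1$. The function $m(b)$ vanishes at all
points whose distance from $B$ exceeds $1$, that is, outside a set of measure
$\ls1$. It is also bounded by a constant times the Hardy--Littlewood maximal
function of $b$, and the Hardy--Littlewood operator is of weak type $(1,1)$. Hence
$|\{m(b)>\tau\}|\ls\min\{1,\tau^{-1}\}$ for all $\tau>0$, and
$$\|b\|_{h^p(\rn)}^p=p\int_0^\infty\tau^{p-1}|\{m(b)>\tau\}|\,d\tau
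\ls p\int_0^1\tau^{p-1}\,d\tau+p\int_1^\infty\tau^{p-2}\,d\tau=\frac1{1-p}.
\eqno\qedhere$$
\end{proof}

\begin{proposition}\label{prop-atom}
For any local $(p,2s)$-atom $a$ and any $g\in\Lip$,
$$\|ag\|_{h^p(\rn)}\ls\|g\|_{\Lip}.$$
\end{proposition}

\begin{proof}
Let $a$ be associated with the ball $B$ and assume that $\|g\|_{\Lip}=1$.
If $|B|\ge1$, then $ag$ is a local $(p,s)$-atom and Lemma \ref{lem-atomic}(i)
applies. If $|B|<1$, let $P:=P_B^sg$ and write
$$ag=aP+a(g-P).$$
By \eqref{eq-P}, $|aP|\ls|B|^{-1/p}\mathbf 1_B$. For $|\beta|\le s$, the polynomial
$P(x)x^\beta$ has degree at most $2s$, so $\int_\rn a(x)P(x)x^\beta\,dx=0$.
Thus $aP$ is a bounded multiple of a local $(p,s)$-atom, and
$\|aP\|_{h^p(\rn)}\ls1$. For the other term, Lemmas \ref{lem-K} and
\ref{lem-lip}(i) give
$$\|a(g-P)\|_{h^p(\rn)}\ls\|a(g-P)\|_{L^1(\rn)}
\le|B|^{-1/p}\int_B|g(x)-P(x)|\,dx\ls1.$$
Adding the two estimates proves the proposition.
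\end{proof}

\section{Pointwise multipliers of $h^p(\rn)$ with $p\in(0,1)$}\label{s3}

In this section, we prove \eqref{eq-main}. As in \cite{BF,YYZ}, the
\emph{product} of $f\in h^p(\rn)$ and $g\in\Lip$ is defined by
\begin{equation}\label{eq-prod}
\la f\times g,\varphi\ra:=\la\varphi g,f\ra,\qquad\forall\,\varphi\in\cs(\rn).
\end{equation}
By \eqref{eq-smooth} and Lemma \ref{lem-lip}, this is a tempered distribution.
It depends bilinearly on $(f,g)$, and it is the pointwise product when
$f\in L^\infty_{\rm c}(\rn)$.

\begin{theorem}\label{thm-mult}
For any $f\in h^p(\rn)$ and $g\in\Lip$, one has $f\times g\in h^p(\rn)$ and
$$\|f\times g\|_{h^p(\rn)}\ls\|f\|_{h^p(\rn)}\|g\|_{\Lip}.$$
Moreover, $\la\varphi,f\times g\ra=\la\varphi g,f\ra$ for every $\varphi\in\Lip$.
\end{theorem}

\begin{proof}
Write $f=\sum_j\lambda_ja_j$ as in Lemma \ref{lem-atomic}(ii) with $d=2s$.
By (ii) and (iii) of Lemma \ref{lem-lip},
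\begin{equation}\label{eq-series}
\la\varphi g,f\ra=\sum_j\lambda_j\int_\rn\varphi(x)a_j(x)g(x)\,dx,
\qquad\forall\,\varphi\in\Lip.
\end{equation}
Taking $\varphi=\eta_t(x-\cdot)$, we find that
$m(f\times g)\le\sum_j|\lambda_j|m(a_jg)$ everywhere. Since $p<1$,
Proposition \ref{prop-atom} yields
$$\|f\times g\|_{h^p(\rn)}^p\le\sum_j|\lambda_j|^p\|a_jg\|_{h^p(\rn)}^p
\ls\|f\|_{h^p(\rn)}^p\|g\|_{\Lip}^p.$$
This estimate, applied to $f-\sum_{j\le N}\lambda_ja_j$, shows that
$f\times g=\sum_j\lambda_ja_jg$ in $h^p(\rn)$. Hence, by Lemma \ref{lem-lip}(ii),
the right-hand side of \eqref{eq-series} equals $\la\varphi,f\times g\ra$.
\end{proof}

\section{Bilinear decompositions}\label{s4}

In this section, we read off the decompositions of \cite{YYZ} from
Theorem \ref{thm-mult}. Orlicz spaces are needed only to state them.

\begin{definition}\label{def-orlicz}
Let $\Phi_p$ be as in \eqref{eq-Phi} and
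$$\|u\|_{L^{\Phi_p}(\rn)}:=\inf\left\{\lambda>0:\
\int_\rn\Phi_p\left(\frac{|u(x)|}\lambda\right)dx\le1\right\}.$$
\begin{itemize}
\item[(i)] The spaces $h^{\Phi_p}(\rn)$ and $H^{\Phi_p}(\rn)$ are defined as in
Definition \ref{def-hp}, with $L^{\Phi_p}(\rn)$ in place of $L^p(\rn)$.
\item[(ii)] The \emph{Orlicz Campanato space} $\mathcal L^{\Phi_p}(\rn)$ consists
of the locally integrable $\varphi$ such that
$$\sup_B\frac1{\|\mathbf 1_B\|_{L^{\Phi_p}(\rn)}}
\int_B|\varphi(x)-P_B^s\varphi(x)|\,dx<\infty,$$
where the supremum is over all balls. Its local version
$\mathcal L_\loc^{\Phi_p}(\rn)$ is obtained by omitting $P_B^s\varphi$ when
$|B|\ge1$.
\end{itemize}
\end{definition}

The spaces $\mathcal L_\loc^{\Phi_p}(\rn)$ and $\mathcal L^{\Phi_p}(\rn)$, the
latter modulo polynomials of degree at most $s$, are the duals of
$h^{\Phi_p}(\rn)$ and $H^{\Phi_p}(\rn)$, respectively. In each case the pairing
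extends integration against finite sums of atoms; see \cite[Theorem 7.5]{YY} and
\cite[Theorem 5.2.1]{YLK}.

\begin{lemma}\label{lem-orlicz}
\begin{itemize}
\item[\rm(i)] $\|\cdot\|_{h^{\Phi_p}(\rn)}\le\|\cdot\|_{h^p(\rn)}$ and
$\|\cdot\|_{H^{\Phi_p}(\rn)}\le\|\cdot\|_{H^p(\rn)}$.
\item[\rm(ii)] $L^\infty(\rn)\cap\mathcal L_\loc^{\Phi_p}(\rn)
=L^\infty(\rn)\cap\mathcal L^{\Phi_p}(\rn)=\Lip$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\frac12\min\{\tau,\tau^p\}\le\Phi_p(\tau)\le\min\{\tau,\tau^p\}$.
This gives (i), and also
$\|\mathbf 1_B\|_{L^{\Phi_p}(\rn)}\sim\min\{|B|,|B|^{1/p}\}$.
Let $\varphi$ be bounded. On balls with $|B|\ge1$, both conditions in
Definition \ref{def-orlicz}(ii) then hold automatically, in view of \eqref{eq-P}.
On balls with $|B|<1$, both reduce to the condition in Lemma \ref{lem-lip}(i).
This proves (ii).
\end{proof}

\subsection{The product space $h^p(\rn)\times\Lip$}

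The following theorem contains \cite[Theorem 4.13]{YYZ}.

\begin{theorem}\label{thm-local}
There are bounded bilinear operators
$$S:\ h^p(\rn)\times\Lip\to L^1(\rn)\quad\text{and}\quad
T:\ h^p(\rn)\times\Lip\to h^p(\rn)\hookrightarrow h^{\Phi_p}(\rn)$$
with the following properties, for all $f\in h^p(\rn)$ and $g\in\Lip$.
\begin{itemize}
\item[\rm(i)] $f\times g=S(f,g)+T(f,g)$ in $\cs'(\rn)$, and
$$\|S(f,g)\|_{L^1(\rn)}+\|T(f,g)\|_{h^{\Phi_p}(\rn)}+\|T(f,g)\|_{h^p(\rn)}
\ls\|f\|_{h^p(\rn)}\|g\|_{\Lip}.$$
\item[\rm(ii)] For any $\varphi\in L^\infty(\rn)\cap\mathcal L_\loc^{\Phi_p}(\rn)$,
the quantity $\la f\times g,\varphi\ra:=\la\varphi g,f\ra$ is well defined and
$$\la f\times g,\varphi\ra=\la\varphi,S(f,g)\ra+\la\varphi,T(f,g)\ra,$$
where the last bracket may be the dual pairing of either $h^p(\rn)$ or
$h^{\Phi_p}(\rn)$.
\end{itemize}
One may take $S=0$.
\end{theorem}

\begin{proof}
Let $S(f,g):=0$ and $T(f,g):=f\times g$. Then (i) follows from
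Theorem \ref{thm-mult} and Lemma \ref{lem-orlicz}(i).
In (ii), we have $\varphi\in\Lip$ by Lemma \ref{lem-orlicz}(ii), so the identity
is the last assertion of Theorem \ref{thm-mult}. The two pairings coincide on
$h^p(\rn)$, because both are continuous there and both are given by integration
on the dense subspace $L^\infty_{\rm c}(\rn)$.
\end{proof}

\begin{remark}\label{rem-sharp}
It is asked in \cite[Remark 4.15]{YYZ} whether $h^{\Phi_p}(\rn)$ is the smallest
possible target of $T$. The answer is negative, since
$h^p(\rn)\subsetneqq h^{\Phi_p}(\rn)$. Indeed, $u(x):=(1+|x|)^{-n/p}$ satisfies
$m(u)\sim u$, and $u$ belongs to $L^1(\rn)\subset L^{\Phi_p}(\rn)$ but not to
$L^p(\rn)$. This does not conflict with the sharpness proved in
\cite[Theorem 4.14]{YYZ}. That result compares only the bounded functions in the
dual spaces, and these form $\Lip$ for both targets.
\end{remark}

\subsection{The product space $H^p(\rn)\times\Lip$}

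Fix $\psi\in\cs(\rn)$ whose Fourier transform equals $1$ near the origin.
We use Goldberg's lemma \cite[Lemma 4]{Go}, which states that
\begin{equation}\label{eq-Go}
\|u-\psi\ast u\|_{H^p(\rn)}\ls\|u\|_{h^p(\rn)},\qquad\forall\,u\in h^p(\rn).
\end{equation}
For $f\in H^p(\rn)$, the bracket in \eqref{eq-prod} agrees with the dual pairing
of $H^p(\rn)$, since both are continuous on $H^p(\rn)$ and agree on its atoms.
The following theorem therefore contains \cite[Theorem 4.31]{YYZ}.

\begin{theorem}\label{thm-global}
\begin{itemize}
\item[\rm(i)] The bilinear operators
$$S(f,g):=\psi\ast(f\times g)\qquad\text{and}\qquad
T(f,g):=f\times g-\psi\ast(f\times g)$$
satisfy $f\times g=S(f,g)+T(f,g)$ and
$$\|S(f,g)\|_{L^1(\rn)}+\|T(f,g)\|_{H^p(\rn)}\ls\|f\|_{h^p(\rn)}\|g\|_{\Lip}$$
for all $f\in h^p(\rn)$ and $g\in\Lip$. In particular, they are bounded from
$H^p(\rn)\times\Lip$ to $L^1(\rn)$ and to $H^{\Phi_p}(\rn)$, respectively.
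\item[\rm(ii)] The pointwise multipliers of $\Lip$ are exactly the functions in
$L^\infty(\rn)\cap(H^{\Phi_p}(\rn))^\ast$, that is, in
$L^\infty(\rn)\cap\mathcal L^{\Phi_p}(\rn)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u:=f\times g$. By Theorem \ref{thm-mult}, \eqref{eq-Go} and
Lemma \ref{lem-orlicz}(i), part (i) follows once we show that
$\|\psi\ast u\|_{L^1(\rn)}\ls\|u\|_{h^p(\rn)}$.
For a local $(p,s)$-atom $a$ and $\theta\in L^\infty(\rn)$,
Lemmas \ref{lem-atomic}(i) and \ref{lem-lip}(ii), together with
\eqref{eq-smooth}, give
$$\left|\int_\rn(\psi\ast a)(x)\theta(x)\,dx\right|
=|\la\psi(-\cdot)\ast\theta,a\ra|
\ls\|\psi(-\cdot)\ast\theta\|_{\Lip}\ls\|\theta\|_{L^\infty(\rn)}.$$
Thus $\|\psi\ast a\|_{L^1(\rn)}\ls1$. If $u=\sum_j\mu_ja_j$ is as in
Lemma \ref{lem-atomic}(ii), then $\psi\ast u=\sum_j\mu_j\psi\ast a_j$ pointwise,
and so
$$\|\psi\ast u\|_{L^1(\rn)}\ls\sum_j|\mu_j|
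\le\Big(\sum_j|\mu_j|^p\Big)^{1/p}\ls\|u\|_{h^p(\rn)}.$$

By Lemma \ref{lem-lip}(iii), $\Lip$ is an algebra. It contains the constant $1$,
so it is its own space of pointwise multipliers. Part (ii) now follows from
Lemma \ref{lem-orlicz}(ii).
\end{proof}

\begin{remark}
Unlike in Theorem \ref{thm-local}, the operator $S$ cannot be zero here. Let
$f=g$ be a nonzero real-valued smooth function with compact support and with
vanishing moments up to order $s$. Then $f\in H^p(\rn)$, but
$M(f^2)(x)\ge c|x|^{-n}$ for some $c>0$ and all large $|x|$, so
$f^2\notin H^{\Phi_p}(\rn)$. This obstruction comes from the scales $t\ge1$,
which do not enter the definition of $h^p(\rn)$.
\end{remark}

\section{Div-curl estimates}\label{s5}

In \cite[Theorem 6.7]{YYZ}, the inner product $\mathbf F\cdot\mathbf G$ is
estimated in $h^{\Phi_p}(\rn)$ under the assumptions that $\mathbf F$ has zero
inhomogeneous curl and $\mathbf G$ has zero divergence. Both assumptions can be
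removed.

\begin{corollary}
Let $\mathbf F:=(F_1,\dots,F_n)$ and $\mathbf G:=(G_1,\dots,G_n)$, where
$F_i\in h^p(\rn)$ and $G_i\in\Lip$ for each $i$. Then
$\mathbf F\cdot\mathbf G:=\sum_{i=1}^nF_i\times G_i$ satisfies
$$\|\mathbf F\cdot\mathbf G\|_{h^{\Phi_p}(\rn)}
\le\|\mathbf F\cdot\mathbf G\|_{h^p(\rn)}
\ls\sum_{i=1}^n\|F_i\|_{h^p(\rn)}\|G_i\|_{\Lip}.$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-mult} to each of the $n$ products and use
Lemma \ref{lem-orlicz}(i).
\end{proof}

\end{document}
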